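# Sharp, weight-uniform Malliavin small-ball estimates for Hermite processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a Wiener integral of variance one with respect to a Hermite process of order $q$ and index $H$. We prove that
$$\mathbb P(\|DF\|\le\varepsilon)\le C\exp(-c\,\varepsilon^{-2/(2H-1)}),$$
with constants that do not depend on the integrand. The exponent is optimal for every $q\ge2$. The previous all-order bound was polynomial of arbitrary degree and required a compact family of bounded integrands. We also prove that the densities of these integrals are entire functions, and that every Hermite process has small-deviation exponent $1/H$.

## 1. Introduction

### 1.1 Setting

Fix an integer $q\ge1$ and $H\in(1/2,1)$, and put
$$\alpha=\frac{2(1-H)}q,\quad \beta=\frac{1+\alpha}2,\quad \gamma=\frac2{2H-1},\quad \rho(x)=|x|^{-\alpha},\quad \psi(x)=\min(x^2,x^{1/H}).$$
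Unless stated otherwise, $c,C>0$ depend only on $q$ and $H$.

Let $\phi_s(x)=\kappa(s-x)_+^{-\beta}$, with $\kappa>0$ chosen so that $\int\phi_s\phi_t=\rho(s-t)$. For real, compactly supported $w\in L^2$ and $1\le r\le q$, set $K_r[w]=\int w(s)\phi_s^{\otimes r}ds$. For $h\in L^2(\mathbb R)$, set $a_h(s)=\int\phi_sh$. Since $r\alpha<1$, the theorems of Tonelli and Fubini give
$$\|K_r[w]\|^2=\iint w(s)w(t)\rho(s-t)^r\,ds\,dt,\qquad \langle K_r[w],h_1\otimes\dots\otimes h_r\rangle=\int w\prod_j a_{h_j}.\tag{1}$$

Let $W$ be an isonormal process on $L^2(\mathbb R)$, with multiple integrals $I_q$ and Malliavin derivative $D$. Write $D_T=\mathbf 1_{(0,T)}D$ and
$$G(w)=I_q(K_q[w]),\qquad Z_t=G(\mathbf 1_{[0,t)}),\qquad \sigma(F)=\|F\|_{L^2(\Omega)}.$$
Up to a constant factor, $Z$ is the Hermite process, which we take continuous, and $G(w)=\int w\,dZ$. Let $\mathcal W_T$ be the $L^2(\Omega)$-closure of $\{G(w):w\in L^2(0,T)\}$. This is the space of all Wiener integrals on $[0,T]$, including those whose integrand is a distribution.

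### 1.2 Previous results

The best all-order result I know is due to Moldavskaya [M2, Theorems 2.1 and 2.2]. For every norm-compact $\mathcal K\subset L^\infty(0,T)\setminus\{0\}$ and every $N$,
$$\sup_{w\in\mathcal K}\mathbb P(\|D_TG(w)\|\le\varepsilon)\le C_{N,\mathcal K,T}\,\varepsilon^N.\tag{2}$$
Moreover, linearly independent bounded weights give a Schwartz joint density. Uniformity over time grids is explicitly not covered [M2, Remark 6.3].

Earlier, Loosveldt, Nachit, Nourdin and Tudor [LNNT] proved absolute continuity of the finite-dimensional laws for all $q$, and smoothness with density bounds for $q=2$. For $q=3$, [M1] gives grid-uniform tail bounds for each fixed derivative of the density. Herry, Malicet and Poly [HMP] obtain negative moments for chaos variables close to a Gaussian law.

For $q=2$, spectral methods give more. The eigenvalues associated with $Z_1$ are of order $k^{-H}$ [VT], which yields the exponents $1/H$ and $\gamma$ below for that variable. The singular-value bound of Kerchev, Nourdin, Saksman and Viitasaari [KNSV] yields Theorem 1(c) for $q=2$, with a maximum in place of the sum.

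### 1.3 New results

Write
$$\Phi_T(F)=\max\Big\{|\mathbb Ee^{iF}|,\ \mathbb Ee^{-\|D_TF\|^2/2}\Big\}.$$

**Theorem 1 (uniform upper bounds).** Let $T>0$ and $0\ne F\in\mathcal W_T$. Let $R$ be any sum of chaos variables of orders less than $q$.

(a) $\Phi_T(F+R)\le \exp(-c\,\psi(\sigma(F)))$.

(b) For all $\varepsilon>0$,
$$\mathbb P\big(\|D_T(F+R)\|\le\varepsilon\,\sigma(F)\big)\le C\exp(-c\,\varepsilon^{-\gamma}).$$

(c) For any finite number of disjoint intervals $[s_j,t_j)\subset[0,T]$ and any real $\xi_j$,
$$\Phi_T\Big(\sum_j\xi_j(Z_{t_j}-Z_{s_j})\Big)\le\exp\Big(-c\sum_j\psi\big(|\xi_j|(t_j-s_j)^H\big)\Big).$$

Since $\mathbb E\|D_TF\|^2\le q\,\sigma(F)^2$, part (b) and Jensen's inequality give $\mathbb E\|D_TF\|^{-p}\asymp_p\sigma(F)^{-p}$ for all $p>0$. Thus a family has uniformly bounded negative moments *if and only if* its variances are bounded below. This contains (2).

**Theorem 2 (sharpness).** Let $q\ge2$. If $\|w\|_{L^2(0,1)}\le1$ and $0<\varepsilon\le1$, then
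$$\mathbb P(\|DG(w)\|\le\varepsilon)\ge\exp(-C\varepsilon^{-\gamma}).$$
Hence, for every nonzero $w\in L^2(0,T)$, both $-\log\mathbb P(\|DG(w)\|\le\varepsilon)$ and $-\log\mathbb P(\|D_TG(w)\|\le\varepsilon)$ have exact order $\varepsilon^{-\gamma}$ as $\varepsilon\to0$.

**Theorem 3 (vectors and entire densities).** Let $F_1,\dots,F_n\in\mathcal W_T$ have invertible covariance matrix $\Sigma$. Put $Y=\Sigma^{-1/2}(F_1,\dots,F_n)^\top$ and $\Gamma=(\langle D_TY_i,D_TY_j\rangle)_{i,j}$. With constants depending only on $q,H,n$,
$$\mathbb P(\lambda_{\min}(\Gamma)\le\varepsilon^2)\le C\exp(-c\,\varepsilon^{-\gamma}).$$
The vector $Y$ has a density $p$ that extends to an entire function on $\mathbb C^n$. For every multi-index $\mu$ and every $y\in\mathbb R^n$,
$$|\partial^\mu p(y)|\le C^{|\mu|+1}(|\mu|!)^H\exp(-c|y|^{2/q}).$$
The same bounds hold for $Y=((Z_{t_j}-Z_{s_j})/(t_j-s_j)^H)_{j\le n}$, uniformly over disjoint intervals in $[0,T]$.

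**Theorem 4 (small deviations).** For every $q\ge1$ and all sufficiently small $\varepsilon>0$,
$$\exp(-C\varepsilon^{-1/H})\le\mathbb P\Big(\sup_{0\le t\le1}|Z_t|\le\varepsilon\Big)\le\exp(-c\,\varepsilon^{-1/H}).$$

For $q=1$, Theorem 4 is classical [MR]. I know of no earlier matching bounds for any $q\ge2$. We do not identify the limiting constants, and we do not claim that the Fourier exponent in Theorem 1(a) is optimal for $q\ge3$.

**Method.** The upper bounds use a Gaussian version of the analytic rank of tensors over finite fields, due to Gowers and Wolf [GW]. Tested on suitable dyadic directions, the Hermite kernel is almost diagonal, and this forces its rank to be large. The lower bounds use a change of measure that makes the underlying Gaussian field finitely dependent without changing its Wick ordering.

## 2. Gaussian analytic rank

Let $B$ be a real $q$-linear form on finite-dimensional Euclidean spaces, and let $g_1,\dots,g_q$ be independent standard Gaussian vectors in those spaces. Define $A(B)\ge0$ by
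$$e^{-A(B)}=\mathbb Ee^{iB(g_1,\dots,g_q)}=\mathbb E\exp\big(-\tfrac12|B(g_1,\dots,g_{q-1},\cdot)|^2\big).\tag{3}$$
Any other argument may be integrated out in place of the last one.

**Lemma 5.**

1. $A(B)\le\frac12\|B\|_{HS}^2$, and $A(tB)\le t^2A(B)$ for $|t|\ge1$.
2. Composing the arguments of $B$ with linear contractions does not increase $A$.
3. $A(B+B')\le2^q(A(B)+A(B'))$.
4. Let $\Pi$ be a real polynomial of degree at most $q$ whose degree-$q$ part is $B(x,\dots,x)$, with $B$ symmetric. For a standard Gaussian vector $g$, both $|\mathbb Ee^{i\Pi(g)}|$ and $\mathbb Ee^{-|\nabla\Pi(g)|^2/2}$ are at most $\exp(-2^{-q}A(B))$.

The proof of part 3 adapts Lovett's finite-field argument [L]. Part 4 is Weyl differencing.

*Proof.* Part 1 is Jensen's inequality in (3). For part 2, treat one argument at a time, integrate it out, and use $|L^*v|\le|v|$ for a contraction $L$.

For part 3, let $M=\sum_{S\subset\{1,\dots,q\}}M_S$, where $M_S$ is multilinear in $(g_j)_{j\in S}$. Fix $j$ and write $M=\langle v,g_j\rangle+u$, with $u,v$ independent of $g_j$. Then
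$$|\mathbb Ee^{iM}|\le\mathbb Ee^{-|v|^2/2}=\mathbb Ee^{i\langle v,g_j\rangle}.$$
So deleting all terms with $j\notin S$ cannot decrease the modulus. Doing this for each $j$ gives $|\mathbb Ee^{iM}|\le\exp(-A(M_{\{1,\dots,q\}}))$.

Now take independent copies $g_j'$ and put $g_j^\pm=(g_j\pm g_j')/\sqrt2$. These vectors are independent and standard. Conditioning on $g'$ and applying the last bound, we get
$$e^{-A(B)-A(B')}=\mathbb Ee^{iB(g^+)+iB'(g^-)}\le\exp\big(-A(2^{-q/2}(B+B'))\big).$$
Part 1 with $t=2^{q/2}$ proves part 3.

For part 4, write $g=q^{-1/2}(g_1+\dots+g_q)$ and apply Cauchy–Schwarz once in each $g_j$. The $q$-fold difference of $\Pi$ in directions $h_1,\dots,h_q$ is $q!\,B(h_1,\dots,h_q)$. Hence
$$|\mathbb Ee^{i\Pi(g)}|^{2^q}\le\mathbb E\exp\big(i\,q!\,q^{-q/2}B(g_1-g_1',\dots,g_q-g_q')\big)\le e^{-A(B)},$$
by part 2 and $q!\ge q^{q/2}$.

Finally, $\mathbb Ee^{-|\nabla\Pi(g)|^2/2}=\mathbb Ee^{i\langle\nabla\Pi(g),g'\rangle}$. The polynomial $\langle\nabla\Pi(x),y\rangle$ has degree at most $q$, and its top symmetric form is
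$$\widetilde B\big((x_1,y_1),\dots,(x_q,y_q)\big)=\sum_jB(x_1,\dots,y_j,\dots,x_q).$$
Setting $y_1=\dots=y_{q-1}=0$ and $x_q=0$ recovers $B$. Thus $A(\widetilde B)\ge A(B)$ by part 2, and the first bound of part 4 gives the second. ∎

Let $f\in L^2(\mathbb R^q)$ be symmetric, let $R$ be as in Theorem 1, and let $V\subset L^2(0,1)$ be a finite-dimensional subspace. Expand $I_q(f)+R$ in Hermite polynomials adapted to $V\oplus V^\perp$. Conditionally on $W|_{V^\perp}$, it is a polynomial of degree at most $q$ in the standard Gaussian vector $W|_V$. Its top form is the deterministic restriction $f|_{V^q}$, and its gradient is the projection of $D(I_q(f)+R)$ onto $V$. Lemma 5(4) therefore gives
$$\Phi_1(I_q(f)+R)\le\exp\big(-2^{-q}A(f|_{V^q})\big).\tag{4}$$

## 3. Dyadic estimates

Let $\mathcal D$ be the set of half-open dyadic intervals of $\mathbb R$, and let $\mathcal D_0$ consist of those contained in $[0,1)$. The next lemma is the classical Haar description of negative Sobolev norms.

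**Lemma 6.** Let $0<\theta<1$, and let $f\in L^2(\mathbb R)$ be real with compact support. With constants depending only on $\theta$,
$$\sum_{J\in\mathcal D}|J|^{-\theta}\Big(\int_Jf\Big)^2\asymp\iint\frac{f(s)f(t)}{|s-t|^\theta}\,ds\,dt.$$
If $f$ is supported in $[0,1]$, one may replace $\mathcal D$ by $\mathcal D_0$.

*Proof.* Put $\tau=(1-\theta)/2\in(0,1/2)$. Let $P_k$ average over dyadic intervals of length $2^{-k}$, and put $Q_k=P_k-P_{k-1}$. Let $\Delta_j$ be the Fourier projection onto $2^j\le|\xi|<2^{j+1}$. The two sides are, respectively,
$$\sum_k2^{-2\tau k}\|P_kf\|^2=C\sum_k2^{-2\tau k}\|Q_kf\|^2,\qquad C\int|\hat f|^2|\xi|^{-2\tau}d\xi\asymp\sum_j2^{-2\tau j}\|\Delta_jf\|^2.$$
Both $(Q_k)$ and $(\Delta_j)$ are orthogonal decompositions of $L^2(\mathbb R)$. By Young's convolution inequality and $\tau<1/2$, it suffices to prove $\|Q_k\Delta_j\|\le C2^{-|j-k|/2}$.

Let $u=\Delta_ju$. If $j\le k$, Poincaré's inequality gives $\|Q_ku\|\le C2^{-k}\|u'\|\le C2^{j-k}\|u\|$.

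If $j>k$, let $U\in L^2$ be the primitive of $u$, so that $\|U\|\le2^{-j}\|u\|$. Using $|U(x)|^2\le C\int_x^{x+2^{-j}}(2^j|U|^2+2^{-j}|u|^2)$, we obtain
$$\|Q_ku\|^2\le\|P_ku\|^2\le4\cdot2^k\sum_{x\in2^{-k}\mathbb Z}|U(x)|^2\le C2^{k-j}\|u\|^2.$$

For the last assertion, the only other nonzero terms come from the intervals $[0,2^m)$ with $m\ge1$. They sum to a constant multiple of the term for $[0,1)$. ∎

For $w\in L^2(0,1)$ and $J\in\mathcal D_0$, define
$$b_J=|J|^{H-1}\int_Jw,\qquad N(w)=\sum_{J\in\mathcal D_0:\ |b_J|\le1}b_J^2.$$
Lemma 6 with $\theta=q\alpha=2-2H$ gives $\sum_Jb_J^2\asymp\sigma(G(w))^2$. The next lemma shows that the small coefficients alone control the variance.

**Lemma 7.** $N(w)\ge c\,\psi(\sigma(G(w)))$.

*Proof.* Call $J$ *large* if $|b_J|>1$. There are finitely many large intervals. Let $\mathcal T$ be a connected component of them in the dyadic tree, with $n$ members. Let $\partial\mathcal T$ be the set of children of members of $\mathcal T$ that are not large. These $n+1$ intervals partition the root of $\mathcal T$. We claim that
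$$n\le C\sum_{J\in\partial\mathcal T}b_J^2,\qquad \sum_{J\in\mathcal T}b_J^2\le Cn^{2H}.\tag{5}$$

Put $\delta=(1-H)\log2$ and $K=\max(3,1/(2\delta))$. Define $\Lambda(J)=\log(2|b_J|)$ if $J$ is large, and $\Lambda(J)=Kb_J^2$ otherwise.

Let $J$ be large, with children $J',J''$ labelled so that $x=|b_{J'}|\ge y=|b_{J''}|$. Since $b_J=e^{-\delta}(b_{J'}+b_{J''})$, we have $\Lambda(J)+\delta\le\log(2(x+y))$. There are three cases.

- If $y>1$, then $\log(2(x+y))\le\log(2x)+\log(2y)$.
- If $x>1\ge y$, then $\log(2(x+y))\le\log(2x)+y\le\log(2x)+Ky^2+\delta/2$.
- If $x\le1$, then $1<x+y\le2$, so $\log(2(x+y))\le\log4\le3(x^2+y^2)$.

In each case $\Lambda(J)+\delta/2\le\Lambda(J')+\Lambda(J'')$. Summing over $\mathcal T$ and using $\Lambda\ge0$ at the root proves the first inequality in (5).

For the second, let $\tilde w$ equal the average of $w$ on each $J\in\partial\mathcal T$, and let it vanish outside the root. Then $\tilde w$ and $w$ have the same coefficients $b_J$ for $J\in\mathcal T$, and
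$$\int|\tilde w|^{1/H}=\sum_{J\in\partial\mathcal T}|b_J|^{1/H}\le n+1.$$
Now apply Lemma 6 and the Hardy–Littlewood–Sobolev inequality
$$\iint|\tilde w(s)\tilde w(t)|\,|s-t|^{2H-2}ds\,dt\le C\|\tilde w\|_{L^{1/H}}^2.$$

No interval belongs to the boundaries of two components. Since $2H>1$, summing (5) over components gives $\sum_Jb_J^2\le N(w)+CN(w)^{2H}$. This proves the lemma. ∎

**Lemma 8.** There are $e_J\in L^2(0,1)$, $J\in\mathcal D_0$, and a constant $C_0\ge1$ such that
$$a_{e_J}=|J|^{-\alpha/2}\mathbf 1_J\ \text{ a.e. on }(0,1),\qquad \Big\|\sum_Jx_Je_J\Big\|^2\le C_0^2\sum_Jx_J^2.$$

*Proof.* For $J=[u,v)$, put
$$\tilde e_J(x)=\frac{\sin\pi\beta}{\pi\kappa}\,|J|^{-\alpha/2}\big((x-u)_+^{\beta-1}-(x-v)_+^{\beta-1}\big).$$
This function lies in $L^2(\mathbb R)$ because $1/2<\beta<1$. The beta integral gives $a_{\tilde e_J}=|J|^{-\alpha/2}\mathbf 1_J$ a.e. on $\mathbb R$.

For $h=K_1[f]$ with $f\in C_c^\infty(\mathbb R)$, formula (1) and Lemma 6 with $\theta=\alpha$ give
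$$\sum_J\langle\tilde e_J,h\rangle^2\le C_0^2\|h\|^2.$$
Such $h$ are dense in $L^2(\mathbb R)$. Indeed, they form a translation-invariant space, and $|\hat h|=C|\xi|^{\beta-1}|\hat f|$ is a.e. nonzero when $f\ne0$. By duality, $\|\sum x_J\tilde e_J\|^2\le C_0^2\sum x_J^2$.

Take $e_J=\mathbf 1_{(0,1)}\tilde e_J$. The truncation does not change $a_{\tilde e_J}(s)$ for $s<1$, because $\tilde e_J$ vanishes on $(-\infty,0)$ and $\phi_s$ vanishes on $[1,\infty)$. ∎

## 4. Proof of Theorem 1

**Proposition 9.** For $w\in L^2(0,1)$, we have $\Phi_1(G(w)+R)\le e^{-cN(w)}$.

*Proof.* Let $a_0>0$ be the value of $A$ on the scalar form $x_1\cdots x_q$. Fix an integer $m=m(q,H)$ so large that
$$\eta:=(1-2^{-m\alpha})^{-q}-1\le2^{-q}a_0.$$
Choose a finite set $\mathcal F\subset\{J:|b_J|\le1\}$ of intervals whose generations are congruent modulo $m$, with
$$S:=\sum_{J\in\mathcal F}b_J^2\ge\frac{N(w)}{2m}.$$
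Consider the $q$-linear form $B$ on $\mathbb R^{\mathcal F}$ with entries
$$B_{J_1\dots J_q}=\langle K_q[w],e_{J_1}\otimes\dots\otimes e_{J_q}\rangle=\prod_j|J_j|^{-\alpha/2}\int_{J_1\cap\dots\cap J_q}w.$$
If the intersection is nonempty, it is the smallest of the intervals, say $J$. The entry then equals $b_J\prod_j(|J|/|J_j|)^{\alpha/2}$.

Write $B=B^d+B^o$, where $B^d$ keeps the entries with $J_1=\dots=J_q$. An interval has at most one ancestor in each generation, so
$$\|B^o\|_{HS}^2\le\sum_{J\in\mathcal F}b_J^2\Big[\Big(\sum_{l\ge0}2^{-ml\alpha}\Big)^q-1\Big]=\eta S.$$
The diagonal entries are the numbers $b_J$. Independence and Lemma 5(1), with $t=1/|b_J|$ for each nonzero entry, give $A(B^d)\ge a_0S$. By Lemma 5(3) and 5(1),
$$a_0S\le A(B-B^o)\le2^q\big(A(B)+\eta S/2\big)\le2^qA(B)+a_0S/2.$$
Thus $A(B)\ge cN(w)$.

Let $V$ be the span of $\{e_J:J\in\mathcal F\}$. Lemma 8 and Lemma 5(1)–(2) give $A(B)\le C_0^{2q}A(K_q[w]|_{V^q})$. Now apply (4). ∎

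*Proof of Theorem 1.* The unitary map $h\mapsto T^{1/2}h(T\cdot)$ sends $L^2(0,T)$ onto $L^2(0,1)$. Its tensor power sends $K_q[w]$ to $K_q[T^Hw(T\cdot)]$. We may therefore take $T=1$.

(a) For $F=G(w)$, combine Proposition 9 and Lemma 7. The general case follows by approximation, since $L^2$ convergence within a fixed chaos implies $L^2$ convergence of the derivatives.

(b) Normalize so that $\sigma(F)=1$. For $t\ge1$, part (a) applied to $t(F+R)$ and Markov's inequality bound the probability by
$$\exp\big(t^2\varepsilon^2/2-ct^{1/H}\big).$$
If $\varepsilon^2\le c$, choose $t^{2-1/H}=c\varepsilon^{-2}$. The bound becomes $\exp(-\frac c2(c\varepsilon^{-2})^{1/(2H-1)})$. Larger $\varepsilon$ are covered by the choice of $C$.

(c) Each $[s_j,t_j)$ contains a dyadic interval $J$ of at least a quarter of its length. Put $x=|\xi_j||J|^H$. The $2^k$ descendants of $J$ at depth $k$ have coefficients of modulus $x2^{-kH}$. For the least $k\ge0$ with $x2^{-kH}\le1$, they contribute at least $2^{-2H}\psi(x)$ to $N(w)$. Sum over $j$ and apply Proposition 9. ∎

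## 5. Proof of Theorem 3

In this section constants may also depend on $n$. For each unit vector $u$, the variable $u\cdot Y$ lies in $\mathcal W_T$ and has variance one. Put $L^2=\sum_j\|DY_j\|^2$. Hypercontractivity [N] gives
$$\mathbb P(L>t)+\mathbb P(|Y|>t)\le C\exp(-ct^{2/q}).$$

*The smallest eigenvalue.* We use a sphere net, as in [HMP, M2]. For $\varepsilon\le1$, put $t=\varepsilon^{-q\gamma/2}$ and take an $(\varepsilon/t)$-net of the unit sphere with at most $(3t/\varepsilon)^n$ points. If $\lambda_{\min}(\Gamma)\le\varepsilon^2$ and $L\le t$, some net point $u$ satisfies $\|D_T(u\cdot Y)\|\le2\varepsilon$. Theorem 1(b) and a union bound give the claim, since the polynomial factor is absorbed by the exponential.

*The density.* Theorem 1(a) gives $|\mathbb Ee^{i\xi\cdot Y}|\le e^{-c\psi(|\xi|)}$. By Fourier inversion, for all unit $u$ and all $k\ge0$,
$$\|\partial_u^kp\|_\infty\le C\int|\xi|^ke^{-c\psi(|\xi|)}d\xi\le C^{k+1}(k!)^H.$$
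Since $1/H>1$, the inversion integral also defines an entire function.

As $p$ is bounded and Lipschitz, $p\ge p(y)/2$ on a ball of radius $cp(y)\le1$ about $y$. Hence $p(y)^{n+1}\le C\,\mathbb P(|Y|\ge|y|-1)$, and so $p(y)\le C\exp(-c|y|^{2/q})$.

We now use a Landau–Kolmogorov inequality. If $k\ge1$, and $|f|\le m_0$ and $|f^{(2k)}|\le m_1$ on $[0,\infty)$, then
$$|f^{(k)}(0)|\le C^k\sqrt{m_0m_1}.$$
To see this, let $\ell^{2k}=(2k)!\,m_0/m_1$. The Taylor polynomial of $f$ of degree $2k-1$ is bounded by $2m_0$ on $[0,\ell]$. A polynomial of degree less than $2k$ that is bounded by $1$ on $[0,1]$ has coefficients of modulus at most $C^k$. Thus $|f^{(k)}(0)|\le2C^km_0\,k!\,\ell^{-k}$, and $k!\le\sqrt{(2k)!}$ gives the inequality.

Apply it to $f(t)=p(y\pm tu)$, with the sign chosen so that $|y\pm tu|\ge|y|$ for $t\ge0$. Since $(2k)!\le4^k(k!)^2$, we get
$$|\partial_u^kp(y)|\le C^{k+1}(k!)^H\exp(-c|y|^{2/q}).$$
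Polarization gives the mixed derivatives at the cost of a factor $k^k/k!\le e^k$.

*Increments.* Letting $\xi\to0$ in Theorem 1(c) shows that the covariance matrix of the normalized increments has eigenvalues at least $c$. Its trace is $n\,\sigma(Z_1)^2$. The bounds therefore transfer by a linear change of variables. ∎

## 6. A change of measure

Put $x_0=\alpha/(1+\alpha)$. The tangent to $\rho$ at $x_0$ vanishes at $1$. Let $\rho_1$ be the even function equal to $\rho$ on $(0,x_0]$, to this tangent on $[x_0,1]$, and to $0$ beyond $1$. Set $\rho_n(x)=n^\alpha\rho_1(nx)$. Then $0\le\rho_n\le\rho$, the two functions agree near $0$, and $\rho_n(x)=0$ for $|x|\ge1/n$.

**Proposition 10.** After enlarging the probability space, for each integer $n\ge1$ there is a probability measure $\nu\ll\mathbb P$ with the following properties.

1. $\mathbb P(\mathcal E)\ge e^{-Cn}\nu(\mathcal E)^C$ for every event $\mathcal E$.
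2. Under $\nu$, each $G(w)$ with $w\in L^2(0,1)$ lies in the $q$-th chaos of a Gaussian sequence, and
$$\mathbb E_\nu G(w)^2=q!\iint w(s)w(t)\rho_n(s-t)^q\,ds\,dt.$$
3. For the same $w$,
$$\mathbb E_\nu\|DG(w)\|^2\le q\cdot q!\iint w(s)w(t)(\rho\rho_n^{q-1})(s-t)\,ds\,dt.$$
4. The increments of $Z$ within two subintervals of $[0,1]$ at distance at least $1/n$ are independent under $\nu$.

*Proof.* **Step 1: Fourier coefficients.** Restrict $\rho$ and $\rho_n$ to $[-1,1]$ and extend them with period $2$. Their Fourier coefficients are
$$d_k=\int_0^1\rho(x)\cos(\pi kx)\,dx,\qquad d_k'=\int_0^1\rho_n(x)\cos(\pi kx)\,dx.$$
As in Pólya's criterion, both $\rho-1$ and $\rho_1$ can be written on $(0,1]$ as $\int(\ell-x)_+\,\mu(d\ell)$. Here $\mu$ is $\rho''(\ell)d\ell$, restricted to $(0,1)$ or to $(0,x_0)$ respectively, plus a positive atom at $1$. Their cosine transforms over $(0,1)$ are therefore
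$$\xi^{-2}\int(1-\cos\xi\ell)\,\mu(d\ell).$$
Both transforms are continuous and strictly positive on $[0,\infty)$. Each $\mu$ differs from $\rho''d\ell$ on $(0,\infty)$ by a finite measure. So both transforms equal $\kappa'\xi^{\alpha-1}+O(\xi^{-2})$, with the same $\kappa'>0$. Scaling gives
$$d_k\asymp(1+|k|)^{\alpha-1},\qquad d_k'\asymp(n+|k|)^{\alpha-1},\qquad |d_k-d_k'|\le Cn^{1+\alpha}k^{-2}\quad(k\ne0).\tag{6}$$
The periodic function $\rho-\rho_n$ is continuous, vanishes near $0$, and has summable Fourier coefficients. Thus
$$\sum_k(d_k-d_k')=0.\tag{7}$$

Write $\rho^{[M]}$ and $\rho_n^{[M]}$ for the Fourier sums over $|k|\le M$. Both $\rho$ and $\rho_n$ lie in $L^p(-1,1)$ for some $p>q$. By M. Riesz's theorem, their Fourier sums converge to them in $L^q(-1,1)$. We pass to the limit in double integrals using
$$\Big|\iint w(s)w(t)h(s-t)\,ds\,dt\Big|\le\|w\|_2^2\,\|h\|_{L^1(-1,1)}.\tag{8}$$

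**Step 2: coordinates.** For an interval $J$, let $\mathfrak H_J$ be the closure of $K_1[L^2(J)]$. If $h\perp\mathfrak H_J$, then $a_h=0$ a.e. on $J$. By (1),
$$K_q[w]\in\mathfrak H_J^{\otimes q}\qquad\text{for }w\in L^2(J).\tag{9}$$

Put $u_k(s)=\cos\pi ks+\sin\pi ks$. Since $d_k$ is even in $k$, we have $\sum_{|k|\le M}d_ku_k(s)u_k(t)=\rho^{[M]}(s-t)$. Hence
$$\iota:K_1[f]\mapsto\Big(\sqrt{d_k}\int fu_k\Big)_{k\in\mathbb Z}$$
extends to an isometry of $\mathfrak H_{[0,1]}$ into $\ell^2(\mathbb Z)$. On an enlarged probability space there are independent standard Gaussians $g_k$ with $W(h)=\sum_k(\iota h)_kg_k$ for $h\in\mathfrak H_{[0,1]}$.

For the basis vectors $\delta_k$ of $\ell^2$, we have $a_{\iota^*\delta_k}=\sqrt{d_k}\,u_k$ a.e. on $(0,1)$. By (1), the coordinates of $\iota^{\otimes q}K_q[w]$ are therefore $\int w\prod_j\sqrt{d_{k_j}}\,u_{k_j}$.

Define Hermite polynomials by $e^{tx-vt^2/2}=\sum_r\mathrm{He}_r(x;v)t^r/r!$, and put
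$$X_M=\sum_{|k|\le M}\sqrt{d_k}\,g_ku_k,\qquad v_M=\sum_{|k|\le M}d_k,\qquad G_M=\int_0^1w(s)\,\mathrm{He}_q(X_M(s);v_M)\,ds.$$
Then $G_M$ is the multiple integral of the kernel truncated to indices $|k_j|\le M$. So $G_M\to G(w)$ in $L^2(\mathbb P)$, and
$$|\nabla G_M|^2=q^2\iint w(s)w(t)\rho^{[M]}(s-t)\,\mathrm{He}_{q-1}(X_M(s);v_M)\,\mathrm{He}_{q-1}(X_M(t);v_M)\,ds\,dt\tag{10}$$
converges to $\|DG(w)\|^2$ in $L^1(\mathbb P)$.

**Step 3: the measure.** We change the variance of $g_k$ to $r_k=d_k'/d_k$. By (6), $r_k\le\bar r$ for a constant $\bar r\ge1$ independent of $n$ and $k$. Put $\zeta=1/(2\bar r)$. The likelihood ratio of $N(0,r_k)$ with respect to $N(0,1)$ has $(1+\zeta)$-th moment
$$r_k^{-\zeta/2}\big(1-\zeta(r_k-1)\big)^{-1/2}.$$

For $|k|\le n$, the logarithm of this moment is at most $C\log\frac{e(1+n)}{1+|k|}$, by (6). For $|k|>n$, the ratio $r_k$ is bounded below, and the logarithm vanishes to second order at $r_k=1$. It is then at most $C(r_k-1)^2\le C(n/|k|)^{2+2\alpha}$. These bounds sum to at most $Cn$.

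The martingale of partial products of likelihood ratios thus converges in $L^{1+\zeta}$ to a density $d\nu/d\mathbb P$ of norm at most $e^{Cn}$. Hölder's inequality gives property 1.

**Step 4: the law under $\nu$.** Under $\nu$, the field $X_M$ is Gaussian with covariance $\rho_n^{[M]}$ and variance $v_M'=\sum_{|k|\le M}d_k'$. By (7), $v_M'-v_M\to0$. The generating function gives
$$\mathrm{He}_r(x;v_M)=\sum_{j\le r/2}\frac{r!}{j!(r-2j)!}\Big(\frac{v_M'-v_M}2\Big)^j\mathrm{He}_{r-2j}(x;v_M').\tag{11}$$

For $r\le q$, the variables $\int w\,\mathrm{He}_r(X_M;v_M')$ form a $\nu$-martingale in the $r$-th chaos. By (8), their second moments converge to $r!\iint w(s)w(t)\rho_n(s-t)^r$. Thus (11) shows that $G_M$ converges in $L^2(\nu)$ to the limit of the martingale with $r=q$. Since $\nu\ll\mathbb P$, this limit is $G(w)$. This proves property 2.

Next insert (11) into (10) and take $\nu$-expectations. By (8), only the terms with $j=0$ survive in the limit, and they give the right side of property 3. Fatou's lemma along an almost surely convergent subsequence proves that property.

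Finally, under $\nu$ the variables $W(K_1[f])=\lim_M\int fX_M$ are jointly Gaussian with covariance kernel $\rho_n(s-t)$. By (9), the increments of $Z$ within $J$ are, $\mathbb P$-a.s. and hence $\nu$-a.s., functions of these variables with $f\in L^2(J)$. Property 4 follows from the support of $\rho_n$. ∎

## 7. Proofs of Theorems 2 and 4

*Proof of Theorem 2.* Since $q\ge2$, Proposition 10(3) and (8) give
$$\mathbb E_\nu\|DG(w)\|^2\le C\int_{|x|\le1/n}|x|^{-q\alpha}dx=C_1n^{1-2H}.$$
Take $n=\lceil(2C_1\varepsilon^{-2})^{1/(2H-1)}\rceil$. Markov's inequality gives $\nu(\|DG(w)\|\le\varepsilon)\ge1/2$, and Proposition 10(1) proves the lower bound.

The last assertion follows from scaling, Theorem 1(b), and $\|D_TG(w)\|\le\|DG(w)\|$. Here $\sigma(G(w))>0$ for $w\ne0$, by Lemma 6. ∎

*Proof of Theorem 4.* **Upper bound.** By Theorem 1(c) and Fourier inversion, the vector $(n^H(Z_{j/n}-Z_{(j-1)/n}))_{j\le n}$ has a density bounded by $C_2^n$, with $C_2$ independent of $n$. Hence
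$$\mathbb P\Big(\sup_{[0,1]}|Z|\le\varepsilon\Big)\le(4C_2\varepsilon n^H)^n.$$
Take $n=\lfloor(4eC_2\varepsilon)^{-1/H}\rfloor$.

**Lower bound.** Work under $\nu$ and put $Y_t=n^HZ_{t/n}$ for $0\le t\le n$. By Proposition 10(2),
$$\mathbb E_\nu(Y_t-Y_s)^2=q!\iint_{[s,t]^2}\rho_1(x-y)^q\,dx\,dy.$$
This is at most $C|t-s|^{2H}$, and it is at least $c|t-s|$ when $|t-s|\ge1$. Hypercontractivity has two consequences, both uniform in $n$ and in the position of the interval.

- By Kolmogorov's criterion, the oscillation of $Y$ on an interval of fixed length is tight.
- Every increment $\Delta$ is centred, so $\mathbb E_\nu\Delta^\pm=\frac12\mathbb E_\nu|\Delta|\ge c\|\Delta\|_{L^2(\nu)}$. The Paley–Zygmund inequality then gives $p_0\in(0,1/4)$ with $\nu(\pm\Delta\ge p_0\|\Delta\|_{L^2(\nu)})\ge2p_0$ for each sign.

Choose the following constants in order, independently of $n$:

- $M_0$, so that the oscillation on a unit interval exceeds $M_0$ with probability at most $p_0^2/4$;
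- an integer $L\ge1$, so that $p_0\|\Delta\|_{L^2(\nu)}\ge M_0$ for increments of length $L$;
- $M_1$, so that the oscillation on an interval of length $L$ exceeds $M_1$ with probability at most $p_0$.

Let $n=m(L+1)$. Divide $[0,n]$ into $m$ periods, each made of a *gap* of length $1$ followed by a *block* of length $L$. Call a period *good* if:

- the oscillation is at most $M_0$ on its gap and at most $M_1$ on its block;
- the increment over its block is at most $-M_0$ if $Y\ge0$ at the start of the period, and at least $M_0$ otherwise.

Let $\mathcal E_j$ be the event that the first $j$ periods are good, with $\mathcal E_{-1}=\mathcal E_0=\Omega$. By Proposition 10(4), block $j+1$ is independent of the first $j$ periods, and gap $j+1$ is independent of the first $j-1$ periods. Therefore
$$\nu(\mathcal E_{j+1})\ge p_0\,\nu(\mathcal E_j)-\tfrac14p_0^2\,\nu(\mathcal E_{j-1}).$$
As in the proof of the Lovász local lemma, induction gives $\nu(\mathcal E_{j+1})\ge\frac12p_0\,\nu(\mathcal E_j)$. So $\nu(\mathcal E_m)\ge(p_0/2)^m$.

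Put $M_2=M_0+M_1$. The net increment over a good period lies in $[-M_2,0]$ if the period starts with $Y\ge0$, and in $[0,M_2]$ otherwise. On $\mathcal E_m$, we thus have $|Y|\le M_2$ at all period endpoints and $|Y|\le2M_2$ throughout. Proposition 10(1) now gives
$$\mathbb P\Big(\sup_{[0,1]}|Z|\le2M_2n^{-H}\Big)\ge e^{-Cn}.$$
Take for $n$ the least positive multiple of $L+1$ with $2M_2n^{-H}\le\varepsilon$. ∎

## References

- **[GW]** W. T. Gowers and J. Wolf, *Linear forms and higher-degree uniformity for functions on $\mathbb F_p^n$*, Geom. Funct. Anal. 21 (2011), 36–69.
- **[HMP]** R. Herry, D. Malicet and G. Poly, *Superconvergence phenomenon in Wiener chaoses*, Ann. Probab. 52 (2024).
- **[KNSV]** G. Kerchev, I. Nourdin, E. Saksman and L. Viitasaari, *Local times and sample path properties of the Rosenblatt process*, arXiv:2005.04032.
- **[L]** S. Lovett, *The analytic rank of tensors and its applications*, arXiv:1806.09179.
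- **[LNNT]** L. Loosveldt, Y. Nachit, I. Nourdin and C. Tudor, two papers, on absolute continuity for Hermite processes and on smoothness for the Rosenblatt process. Their results are quoted here as described in [M1, M2].
- **[M1]** E. Moldavskaya, *Malliavin smoothness and density estimates for the third-order Hermite process*, arXiv:2609.07957.
- **[M2]** E. Moldavskaya, *Malliavin smoothness of Hermite processes of arbitrary order and their Wiener integrals*, arXiv:2609.13320.
- **[MR]** D. Monrad and H. Rootzén, *Small values of Gaussian processes and functional laws of the iterated logarithm*, Probab. Theory Related Fields 101 (1995).
- **[N]** D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
- **[VT]** M. S. Veillette and M. S. Taqqu, *Properties and numerical evaluation of the Rosenblatt distribution*, Bernoulli 19 (2013).
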